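\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Reflection Positivity and the Unitary Dual\\ of the Conformal Group}
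\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=\OO^+_{1,n+1}(\R)$ be the conformal group of the $n$-sphere, $\tau$ conjugation by the reflection in the boundary of a ball, and $S$ the compression semigroup of this ball. Neeb and \'Olafsson proved that the spherical complementary series representation $\pi_s$, $0<s<n$, is reflection positive for $(G,\tau,S)$ if $s\ge n-2$.

We determine, for every $n\ge1$, all unitary representations of $G$ which are reflection positive with a non-zero quotient $\hat\cE$. The positive subspace is arbitrary and the representation need not be irreducible. In particular, $\pi_s$ is reflection positive unless $(n-s)/2$ is an integer $\ge2$, and no vector-valued complementary series representation is reflection positive.
\end{abstract}

\section*{Introduction}

Osterwalder and Schrader \cite{OS73} isolated reflection positivity as the property which leads from a euclidean field theory to a relativistic one. Its representation theoretic version concerns a Lie group $G$, an involution $\tau$, and a subsemigroup $S$ stable under $g^\sharp=\tau(g)^{-1}$. One starts with a unitary representation $(\pi,\cE)$ and a unitary involution $\theta$ implementing $\tau$, and asks for a closed $S$-invariant subspace $\cE_+$ on which $\la v,\theta w\ra$ is positive semidefinite. For suitable $S$, the L\"uscher--Mack Theorem \cite{LM75} provides a unitary representation of the dual group $G^c$ on the resulting Hilbert space $\hat\cE$. We always require $\hat\cE\ne0$.

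For semisimple groups, examples were obtained from complementary series in \cite{Sch86,JO98,MOO17}; see \cite{NO18} for a survey. These representations are induced from characters, and $\cE_+$ is prescribed by a support condition. The basic case is $G=\OO^+_{1,n+1}(\R)$, where $\tau$ comes from the reflection $\sigma$ in the unit sphere and $S$ compresses the unit ball. Neeb and \'Olafsson \cite[Thm.~6.7]{NO14} showed that the representation $\pi_s$ defined by the kernel $|x-y|^{-s}$, $0<s<n$, is reflection positive for $s\ge n-2$. This range is sharp for their subspace (\cite[Prop.~6.2]{NO14}, cf.\ \cite{FL10}), and it is also the range in the recent discussion \cite{Su26}. The case of vector-valued complementary series is left open in \cite{NO14}.

In this article we decide reflection positivity for every unitary representation of this group, allowing all subspaces $\cE_+$. For irreducible $\pi$ we have $\theta=\pm\pi(\sigma)$. Up to tensoring with $\det$, the irreducible representations which are reflection positive for at least one sign are precisely the following (Theorem~\ref{thm:irr}):
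\begin{itemize}
\item the trivial representation;
\item $\pi_s$, for all $0<s<n$ with $\frac{n-s}2\notin\{2,3,\dots\}$;
\item for odd $n$, the representations with regular integral infinitesimal character whose minimal $\OO_{n+1}(\R)$-type is a rectangular Young diagram;
\item for even $n$, the representation on closed $L^2$-forms of degree $n/2$.
\end{itemize}
We also determine the signs, and show that $\hat\cE$ is irreducible and independent of $\cE_+$.

Reflection positivity does not pass to direct summands, so the general case does not follow from the irreducible one. Our main result, Theorem~\ref{thm:main}, shows that exactly two further phenomena occur. Certain representations become reflection positive when they appear twice, with opposite signs. Moreover, a direct integral over an entire principal series is reflection positive, and it ceases to be so if a set of parameters of positive measure is removed. We do not describe all the subspaces $\cE_+$, and we do not treat covering groups of $G$.

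Several ingredients are classical. The kernels of Section~\ref{sec:2} are the two-point functions of conformal field theory, whose reflection positivity expresses the unitarity of lowest weight modules. The passage from a weight $\Delta$ to $n-\Delta$ is the shadow transform (cf.\ \cite{DMPPT77}). Tempered examples arise from free fields on hyperbolic space \cite{JR07}. Section~\ref{sec:3} adapts the asymptotic theory of matrix coefficients and Jacquet modules (cf.\ \cite{CM82,Wa92}). The role of entire principal series parallels that of the bilateral shift in Wermer's theorem on invariant subspaces \cite{We52}.

Section~\ref{sec:1} recalls the unitary dual of $G$ and the unitarity bounds for $G^c$, and Section~\ref{sec:2} constructs the positive subspaces. In Section~\ref{sec:3} we study Laplace transforms of matrix coefficients, with estimates that are uniform over the unitary dual. The classification is completed in Section~\ref{sec:4}. A comparison of infinitesimal characters is carried out in Appendix~\ref{app}.

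\tableofcontents

\subsection*{Notation}

We put $\N=\{1,2,\dots\}$, $\R_+=\,]0,\infty[$ and $r=\lfloor n/2\rfloor$. Hilbert spaces are separable and scalar products are linear in the first argument. For $0\ne x\in\R^n$, $R_x$ is the reflection in $x^\perp$.

We write $F_\mu$ for the irreducible representation of $M=\OO_n(\R)$ with Young diagram $\mu$, and $\hgt\mu$ for the number of rows. The diagram $(\ell^q)$ has $q$ rows of length $\ell$, so $F_{(1^q)}=\Lambda^q$. Tensoring with $\det$ is called \emph{twisting}. It replaces the length $j$ of the first column by $n-j$. Hence every irreducible $F$ is $F_\mu$ or $F_\mu\otimes\det$ with $\hgt\mu\le r$, and we call this $\mu$ the \emph{shape} of $F$. A vector is \emph{of type $F$} if it lies in the $F$-isotypic subspace for $M$.

\section{Representations of the conformal group}\label{sec:1}

In this section we fix the setting and state the two classification theorems that we use.

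\subsection{Reflection positive pairs}

We let $G$ act on $\R^n\cup\{\infty\}$ by M\"obius transformations. Let $D$ be the open unit ball and
\[ \sigma(x)=x/|x|^2,\quad \tau(g)=\sigma g\sigma,\quad S=\{g: gD\subseteq D\},\quad S^0=\{g: g\overline D\subseteq D\}. \]
Then $S$ contains $M$ and the dilations $a_t(x)=e^{-t}x$, $t\ge0$. Write $a_t=\exp(-th)$, let $P_1,\dots,P_n\in\g$ generate the translations, and put $Q_j=P_j^\sharp$, where $X^\sharp=-\tau(X)$. Then $h^\sharp=h$, $[h,P_j]=P_j$ and $[h,Q_j]=-Q_j$. The Casimir element is
\begin{equation}\label{eq:cas}
C=h(h-n)+C_M-\sum_jP_jQ_j,
\end{equation}
where $C_M$ acts on $F$ of shape $\mu$ by $C_F=\sum_i\mu_i(\mu_i+n-2i)$.

\begin{defn}
A \emph{pair} $(\pi,\theta)$ consists of a continuous unitary representation $(\pi,\cE)$ of $G$ and a unitary involution $\theta$ with $\theta\pi(g)\theta=\pi(\tau g)$. Put $(v,w)_\theta=\la v,\theta w\ra$. The pair is \emph{reflection positive} if this form is positive semidefinite and non-zero on some closed $S$-invariant subspace $\cE_+$. We then write $\hat\cE$ for the associated Hilbert space.
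\end{defn}

As $\theta\pi(\sigma)$ commutes with $G$, a pair is the same as a unitary representation of $G\times\{\pm1\}$. We write $(\Pi,\eps)$ for the irreducible pair with $\theta=\eps\Pi(\sigma)$. Its twist $(\Pi\otimes\det,-\eps)$ has the same $\theta$ and the same invariant subspaces. A pair containing a reflection positive pair is reflection positive. If $g\mapsto(\pi(g)u,u)_\theta$ is a non-zero positive definite function on $(S,\sharp)$, then the closed span of $\pi(S)u$ can serve as $\cE_+$.

\subsection{The unitary dual}

Write the derivative of $g\in G$ as $J_g(x)k_g(x)$ with $J_g(x)>0$ and $k_g(x)\in M$. For an irreducible representation $F$ of $M$ and $z\in\C$, put
\[ (U_z(g^{-1})f)(x)=J_g(x)^{n-z}F(k_g(x))^{-1}f(gx). \]
Thus $(U_z(\sigma)f)(x)=|x|^{2(z-n)}F(R_x)f(\sigma x)$. The smooth induced representation $I(F,z)$ consists of those $f:\R^n\to F$ for which $f$ and $U_z(\sigma)f$ are smooth on $\R^n$. It is multiplicity free under $\OO_{n+1}(\R)$, and $\int\la f,f'\ra\,dx$ is an invariant pairing of $I(F,z)$ with $I(F,n-\bar z)$.

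Let $\Pi$ be irreducible and unitary. Consider continuous $M$-equivariant maps $\ev:\Pi^\infty\to F$ on its smooth vectors with
\begin{equation}\label{eq:frob}
\ev\circ P_j=0\quad(1\le j\le n),\qquad \ev\circ h=z\ev .
\end{equation}
By Frobenius reciprocity they correspond to $G$-maps $\Pi^\infty\to I(F,n-z)$. Hence they form a space of dimension at most one, which is non-zero exactly if $\Pi^\infty$ is a quotient of $I(F,\bar z)$. We use the Casselman--Wallach Theorem \cite[Ch.~11]{Wa92} for the surjectivity of such quotient maps.

The real algebra $\cZ=U(\g)^G$ is a polynomial algebra in $r+1$ generators. It acts on $I(F,z)$ by a character $\chi_{F,z}$. If $F$ has shape $\mu$, this character corresponds to the multiset of the numbers
\begin{equation}\label{eq:inf}
z-\tfrac n2,\qquad \mu_i+\tfrac n2-i\quad(1\le i\le r),
\end{equation}
each taken up to sign.

The following theorem is due to Hirai and Thieleker \cite{Hi62,Th74}. For the disconnected group see \cite[Ch.~14]{KoS18}; see also \cite{ABF24}.

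\begin{thm}\label{thm:dual}
Up to twisting, the irreducible unitary representations of $G$ are the following.
\begin{description}
\item[\rm(U1)] The pairwise inequivalent completions $\pi_{F,\lambda}$ of $I(F,\frac n2+i\lambda)\cong I(F,\frac n2-i\lambda)$, $\lambda>0$, in $L^2(\R^n,F)$.
\item[\rm(U2)] The completions of the irreducible representations $I(F_\mu,\frac n2-\nu)\cong I(F_\mu,\frac n2+\nu)$, $0\le\nu<\frac n2-\hgt\mu$. For $\mu=0$ these are the $\pi_s$, with $s=n-2\nu\in\,]0,n]$.
\item[\rm(U3)] The representations $\Pi_\gamma$, where $\gamma$ is a diagram with $q\le\frac{n+1}2$ rows. The $\OO_{n+1}(\R)$-types of $\Pi_\gamma$ are the diagrams $\kappa$ with $q$ rows and $\kappa_1\ge\gamma_1\ge\kappa_2\ge\dots\ge\kappa_q\ge\gamma_q$. Its infinitesimal character has the entries $\gamma_i+\frac n2-i$, $1\le i\le q$, and $\frac n2-j$, $q\le j\le r$.
\end{description}
The representation $\Pi_0$ is trivial, and it is the only irreducible quotient of $I(\1,0)$. For $q\ge1$, $\Pi_\gamma$ is a quotient of $I(F_{(\gamma_1,\dots,\gamma_{q-1})},\gamma_q+n-q)$. If $2q=n+1$, then $\Pi_\gamma\cong\Pi_\gamma\otimes\det$. For even $n$, $\Pi_{(1^{n/2})}$ is the direct summand of closed forms in $I(\Lambda^{n/2},\frac n2)$.
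\end{thm}

\subsection{Lowest weight modules}

For $\Delta\in\R$, let $h$ act on $F$ by $\Delta$ and the $Q_j$ by $0$. The induced $(\g,M)$-module $\C[P_1,\dots,P_n]\otimes F$ has infinitesimal character $\chi_{F,\Delta}$. It carries a unique invariant hermitian form which extends the scalar product of $F$, where invariance means that $X^\sharp$ is adjoint to $X\in\g$. Its quotient $L(F,\Delta)$ by the radical is irreducible. If the form is positive, we call $L(F,\Delta)$ \emph{unitary}. It then is a positive energy representation of $\g^c\cong\mathfrak{so}_{2,n}(\R)$.

\begin{thm}[\cite{EHW83,Ja83}]\label{thm:bounds}
Let $F$ have shape $\mu$. For $\mu=0$, $L(F,\Delta)$ is unitary if and only if $\Delta=0$ or $\Delta\ge\max(0,\frac n2-1)$. For $\mu\ne0$, it is unitary if and only if $\Delta\ge\mu_1+n-p-1$, where $p$ is the number of rows of length $\mu_1$.
\end{thm}

\begin{defn}\label{def:adm}
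The following triples $(\Pi,F,\Delta)$ and their twists $(\Pi\otimes\det,F\otimes\det,\Delta)$ are called \emph{admissible}:
\[
\begin{array}{c|l|l|l|l}
&\Pi&F&\Delta&\\ \hline
\text{(T0)}&\Pi_0&\1&0&\\
\text{(T1)}&\pi_s&\1&s/2&0<s<n,\ s\ge n-2\\
\text{(T2)}&\pi_s&\1&n-s/2&0<s\le n\\
\text{(T3)}&\Pi_{(\ell^q)}&F_{(\ell^{q-1})}&n+\ell-q&\ell\ge1,\ 1\le q\le\frac{n+1}2\\
\text{(T4)}&\Pi_{(1^{n/2})}&\Lambda^{n/2}&n/2&n\text{ even}
\end{array}
\]
An admissible triple is \emph{logarithmic} if $\Delta-\frac n2\in\N_0$ and it is not of type (T4). These are the triples (T2) with $n-s\in2\N_0$ and, for even $n$, the triples (T3).
\end{defn}

In every admissible triple, $L(F,\Delta)$ is unitary and $\Pi^\infty$ is a quotient of $I(F,\Delta)$. Whether the triple is logarithmic depends only on $(F,\Delta)$, and if it is, then $(F,\Delta)$ determines $\Pi$.

\section{Construction of positive subspaces}\label{sec:2}

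In this section we construct the three kinds of reflection positive pairs that occur in the classification. All of them come from one family of kernels on the ball.

\subsection{Kernels on the ball}

Put $W_z(x)=|x|^{-2z}F(R_x)$. We have
\[ |gx-gy|^2=J_g(x)J_g(y)|x-y|^2,\qquad R_{gx-gy}=k_g(y)R_{x-y}k_g(x)^{-1}. \]
Therefore $\iint\la W_z(x-y)f(x),f'(y)\ra\,dx\,dy$ is $G$-invariant for $f\in I(F,z)$ and $f'\in I(F,\bar z)$ with disjoint supports in the sphere. Replacing $f'$ by $U_{\bar z}(\sigma)f'$, we obtain on $C_c^\infty(D,F)$ the form
\[ b_z(f,f')=\iint\la K_z(x,y)f(x),f'(y)\ra\,dx\,dy,\qquad K_z(x,y)=N(x,y)^{-z}F(R_yR_{x-\sigma y}), \]
where $N(x,y)=1-2\la x,y\ra+|x|^2|y|^2$. It satisfies
\begin{equation}\label{eq:binv}
b_z(U_z(g)f,f')=b_z(f,U_{\bar z}(g^\sharp)f')\quad\text{for } g\in S.
\end{equation}
A direct computation gives
\[ R_yR_{x-\sigma y}=\1-\tfrac2N\big(|x|^2yy^\top+|y|^2xx^\top-xy^\top+(1-2\la x,y\ra)yx^\top\big). \]
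So $K_z$ is analytic on $D\times D$ and $K_z(x,0)=K_z(0,y)=\1$. In particular, $b_z$ extends to compactly supported distributions on $D$.

\begin{lem}\label{lem:pos}
If $L(F,\Delta)$ is unitary, then $b_\Delta$ is positive semidefinite, and $b_\Delta(f,f)>0$ whenever $\int f\ne0$.
\end{lem}

\begin{proof}
The distributions supported in $0$ form the module $\C[P]\otimes F$, on which $b_\Delta$ is the invariant form by \eqref{eq:binv}. Hence the Taylor term $K^{(k)}$ of $K_\Delta$ of bidegree $(k,k)$ is a positive definite kernel, and the terms of other bidegrees vanish. For $x,y\in D$, the function $t\mapsto K_\Delta(tx,y)$ is holomorphic for $|t||x||y|<1$, because $N(tx,y)$ has no zeros there. Thus $K_\Delta=\sum_kK^{(k)}$ on $D\times D$, and $K^{(0)}=\1$.
\end{proof}

\subsection{Admissible triples}

Let $(\Pi,F,\Delta)$ be admissible and let $f\mapsto[f]$ be the quotient map $I(F,\Delta)\to\Pi^\infty$. Then
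\[ \la[f],[f']\ra=\int\la f,Af'\ra\,dx \]
for an intertwining operator $A:I(F,\Delta)\to I(F,n-\Delta)$ with the same kernel as the quotient map. The map
\[ \ev[f]=(U_{n-\Delta}(\sigma)Af)(0) \]
is non-zero and satisfies \eqref{eq:frob} with $z=\Delta$. By translation invariance and Schur's Lemma, $\ev[f]=c\int f$ on test functions, for some constant $c$. Equivariance now gives $Af=c\,W_\Delta*f$ outside the support of $f$. Since the scalar product is hermitian, $c$ is real, and
\begin{equation}\label{eq:c}
\la[f],\Pi(\sigma)[f']\ra=c\,b_\Delta(f,f')\quad\text{for } f,f'\in C_c^\infty(D,F).
\end{equation}
Twisting the triple replaces $c$ by $-c$.

\begin{lem}\label{lem:c}
For the untwisted triples {\rm(T0)--(T3)} we have $\tr F(R_x)>0$, and $c$ is a positive multiple of $1/\Gamma(\frac n2-\Delta)$. For {\rm(T4)} we have $c>0$. In particular, $c=0$ exactly for the logarithmic triples.
\end{lem}

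\begin{proof}
In the first case $F=F_{(\ell^p)}\subseteq(\Lambda^p)^{\otimes\ell}$ with $0\le 2p<n$. It contains the unit vector $e=(z_1\wedge\dots\wedge z_p)^{\otimes\ell}$, where $z_k=(e_{2k-1}+ie_{2k})/\sqrt2$. For $|\omega|=1$,
\[ \la F(R_\omega)e,e\ra=(1-\omega_1^2-\dots-\omega_{2p}^2)^\ell . \]
By Schur's Lemma the mean of $F(R_\omega)$ over the sphere is the scalar $\tr F(R_\omega)/\dim F$. Hence this scalar is positive.

The assertion on $c$ is clear for (T0), so let $\Delta>0$. On test functions, $A$ is convolution with an $M$-equivariant positive definite distribution $T$, homogeneous of degree $-2\Delta$. It is non-zero because the test functions generate $I(F,\Delta)$. So the Fourier transform of $\tr T$ is a positive multiple of $|\xi|^{2\Delta-n}$. Outside the origin, $\tr T$ is therefore a positive multiple of $\Gamma(\frac n2-\Delta)^{-1}|x|^{-2\Delta}$, and it also equals $c\tr W_\Delta$.

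For (T4), $A$ is a positive multiple of the projection onto closed forms, whose symbol is $\frac12(\1-F(R_\xi))$. The entries of $F(R_\xi)$ are spherical harmonics of degree $2$. Hence its inverse Fourier transform is a negative multiple of $W_{n/2}$ \cite[Ch.~IV, \S4]{SW71}.
\end{proof}

\begin{prop}\label{prop:suff}
Let $(\Pi,F,\Delta)$ be admissible. If it is not logarithmic, then $(\Pi,\sgn c)$ is reflection positive. If it is logarithmic, then $(\Pi,+)\oplus(\Pi,-)$ is reflection positive.
\end{prop}

\begin{proof}
If $c\ne0$, take for $\cE_+$ the closure of $[C_c^\infty(D,F)]$ and apply \eqref{eq:c} and Lemma~\ref{lem:pos}.

If $c=0$, then $A$ is a homogeneous differential operator with constant coefficients, of order $2\Delta-n$. On $F$-valued polynomials homogeneous of this degree it is a non-zero $M$-map to $F$, hence surjective. So, for $0\ne e\in F$, there is a test function $f_0$ with $Af_0=e$ on $D$. This means that $\la[f'],[f_0]\ra=b_\Delta(f',e\delta_0)$ for $f'\in C_c^\infty(D,F)$. For real $\phi\in C_c^\infty(S^0)$ put
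\[ f=\int\phi(g)U_\Delta(g)e\delta_0\,dg\in C_c^\infty(D,F),\qquad w=\int\phi(g)\Pi(\tau g)[f_0]\,dg . \]
Choosing $\phi\ge0$ concentrated near $a_1$, we get $\int f\ne0$. By \eqref{eq:binv} we have $\la[f'],w\ra=b_\Delta(f',f)$. For $u=([f]+\Pi(\sigma)w,\,[f]-\Pi(\sigma)w)$ and $g\in S$ we obtain in the direct sum
\[ (\pi(g)u,u)_\theta=2\la\Pi(g)[f],w\ra+2\la w,\Pi(g^\sharp)[f]\ra=4\,b_\Delta(U_\Delta(g)f,f). \]
This function is non-zero and positive definite by Lemma~\ref{lem:pos}.
\end{proof}

\subsection{Entire principal series}

\begin{prop}\label{prop:full}
For every $F$ and every measurable $\eps:\R_+\to\{\pm1\}$, the pair $\int^\oplus_{\R_+}(\pi_{F,\lambda},\eps(\lambda))\,d\lambda$ is reflection positive.
\end{prop}

\begin{proof}
Fix $\Delta>\frac n2$ such that $L(F,\Delta)$ is unitary, and $f\in C_c^\infty(\frac12D,F)$ with $\int f\ne0$. For $g\in S$, the function $\varphi_z(g)=b_z(U_z(g)f,f)$ is entire in $z$. After substituting $gx$ for $x$, its integrand depends on $z$ only through $(J_g(x)/N(gx,y))^z$. For $|x|,|y|\le\frac12$ we have $N(gx,y)\ge\frac14$. We also have $J_g(x)\le\frac43$, because $g$ is a hyperbolic isometry of $D$ onto a ball of radius at most $1$. So $6^{-z}\varphi_z(g)$ is bounded for $\re z\ge\frac n2$. Put
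\[ H(z)=\frac{6^{-z}(z-\frac n2)^2}{z^3(\Delta-z)} . \]
Closing the contour to the right gives
\begin{equation}\label{eq:cauchy}
\int_\R H(\tfrac n2+i\lambda)\,\varphi_{\frac n2+i\lambda}(g)\,d\lambda=2\pi\,6^{-\Delta}(\Delta-\tfrac n2)^2\Delta^{-3}\,\varphi_\Delta(g).
\end{equation}

Now let $z=\frac n2+i\lambda$ with $\lambda>0$. The Knapp--Stein operator $B:I(F,\bar z)\to I(F,z)$ \cite{KS71} is given on $f$ by
\begin{align*}
Bf(x)={}&\int_{|y|>1}W_{\bar z}(y)f(x-y)\,dy+\int_{|y|<1}W_{\bar z}(y)(f(x-y)-f(x))\,dy\\
&+\frac1{n-2\bar z}\int_{|\omega|=1}F(R_\omega)f(x)\,d\omega .
\end{align*}
Hence $\|Bf\|_2=O(1+\lambda^{-1})$. By irreducibility, $B$ is a multiple of a unitary operator. Put
\[ u_\lambda=\alpha f+\beta Bf,\qquad \beta=\lambda(1+\lambda)^{-2},\quad \alpha=\eps(\lambda)H(z)/\beta . \]
Then $u=(u_\lambda)$ is square integrable. In $\la U_z(g)u_\lambda,U_z(\sigma)u_\lambda\ra$, the terms with $|\alpha|^2$ and $\beta^2$ vanish, because they reduce to $L^2$-products of functions with disjoint supports. The two remaining terms are $\alpha\beta\varphi_z(g)+\bar\alpha\beta\varphi_{\bar z}(g)$. Therefore $(\pi(g)u,u)_\theta$ is the left hand side of \eqref{eq:cauchy}. It is non-zero and positive definite by Lemma~\ref{lem:pos}.
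\end{proof}

\section{Laplace transforms of matrix coefficients}\label{sec:3}

In this section $(\pi,\theta)$ is a pair on which $\cZ$ acts by a character $\chi$. By Theorem~\ref{thm:dual} it is a finite sum of multiples of irreducible pairs. For smooth vectors $v,w$ we study
\[ \Phi(z;v,w)=\int_0^\infty e^{zt}(\pi(a_t)v,w)_\theta\,dt,\qquad \re z<0 . \]

\subsection{Meromorphic continuation}

The form $\Phi(z;\cdot,\cdot)$ is $M$-invariant, so different types are orthogonal. We have $\Phi(\bar z;w,v)=\overline{\Phi(z;v,w)}$ and
\begin{equation}\label{eq:shift}
\Phi(z;P_jv,w)=\Phi(z-1;v,Q_jw),\qquad \Phi(z;hv,w)=z\Phi(z;v,w)+(v,w)_\theta .
\end{equation}
We write $\|\cdot\|_d$ for the Sobolev norm of order $d$ defined by an $M$-invariant scalar product on $\g$.

\begin{lem}\label{lem:mero}
Let $v,w$ be smooth and $w$ of type $F$. Then $\Phi(\cdot;v,w)$ extends meromorphically to $\C$, and the following assertions hold.
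\begin{description}
\item[\rm(i)] If $z_1$ is a pole, then $\chi=\chi_{F',z_1-k}$ for some $k\in\N_0$ and $F'\subseteq F\otimes(\C^n)^{\otimes k}$. Moreover, $z_1-k$ is a pole of $\Phi(\cdot;v',w')$ for some $v',w'$ of type $F'$ in the $(\g,M)$-module generated by $v$ and $w$.
\item[\rm(ii)] For $R>0$ there are constants $d$ and $c_0$, depending only on $n$, $F$ and $R$, with the following property. The poles in $|z|\le R$ have order at most $d$, and
\[ |\Phi(z;v,w)|\le c_0\,\delta^{-d}\|v\|_d\|w\|_d \]
whenever $|z|\le R$, $0<\delta\le1$ and no pole is closer than $\delta$ to $z$.
\end{description}
\end{lem}

\begin{proof}
We may assume that $v$ is of type $F$. From \eqref{eq:cas} and \eqref{eq:shift} we get
\begin{equation}\label{eq:rec}
\big(z(z-n)+C_F-\chi(C)\big)\Phi(z;v,w)=\sum_j\Phi(z-1;Q_jv,Q_jw)-((h+z-n)v,w)_\theta .
\end{equation}
The types occurring in $Q_jw$ are contained in $F\otimes\C^n$. Iteration thus yields the continuation.

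(i) Every $\zeta\in\cZ$ is the sum of an element $\sum_jP_ju_j$, with $u_j\in U(\g)$, and a polynomial in $h$ with coefficients in $U(\mathfrak m)^M$. This polynomial acts by $\chi_{F,z}(\zeta)$ on $F$ when $h=z$. As above,
\[ \big(\chi(\zeta)-\chi_{F,z}(\zeta)\big)\Phi(z;v,w)-\sum_j\Phi(z-1;u_jv,Q_jw) \]
is a polynomial in $z$. So either $\chi=\chi_{F,z_1}$, or some $\Phi(\cdot;u_jv,Q_jw)$ has a pole at $z_1-1$. The descent terminates because there are no poles in $\re z<0$.

(ii) For $\re z\le-1$ we have $|\Phi(z;v,w)|\le\|v\|\|w\|$. Apply \eqref{eq:rec} $\lceil R\rceil+2$ times. On $|z|\le R+1$ this expresses $\Phi(z;v,w)$ as a sum of boundedly many terms. Each term is a holomorphic function bounded by a multiple of $\|v\|_d\|w\|_d$, times at most $d$ factors $(z-z_i)^{-1}$. The $z_i$ lie in a set $Z$ with at most $d$ elements. Here $d$ and all bounds are independent of $\chi$. Some circle around $z$ of radius less than $\delta$ has distance at least $\delta/(2d+2)$ from $Z$, and the maximum principle applies.
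\end{proof}

By (i), all poles lie in a discrete set depending only on $\chi$. By (ii), Laurent coefficients are continuous in $v$ and $w$. They can be computed termwise along a decomposition of the pair into irreducible ones.

\begin{lem}\label{lem:lead}
Let $\pi$ be irreducible. Suppose that $z_0$ is a pole of $\Phi(\cdot;v,w)$ for some $v,w$ of type $F$, and that $z_0-1$ is not a pole for any vectors of a type contained in $F\otimes\C^n$. Then $\pi^\infty$ is a quotient of $I(F,\bar z_0)$. If $z_0$ is real, the Laurent coefficient of the highest order that occurs at $z_0$ in type $F$ is a non-zero multiple of $\la\ev v,\ev w\ra$, with $\ev\ne0$ as in \eqref{eq:frob}.
\end{lem}

\begin{proof}
Call this coefficient $\beta(v,w)$. For $w$ of type $F$ it is defined and continuous for all smooth $v$. By \eqref{eq:shift}, $\beta(P_jv,w)=0$ and $\beta(hv,w)=z_0\beta(v,w)$. Letting $w$ run through an irreducible $M$-submodule, we obtain a map as in \eqref{eq:frob}. This proves the first assertion and shows that $\beta(v,w)$ depends on $v$ only through $\ev v$. For real $z_0$ the form $\beta$ is hermitian, so it descends to an invariant form on $F$.
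\end{proof}

\subsection{The pole attached to an admissible triple}

We write $P^2=\sum_jP_j^2$ and $Q^2=\sum_jQ_j^2$. On functions, $P^2$ acts as the Laplacian.

\begin{lem}\label{lem:pole}
Let $(\Pi,F,\Delta)$ be admissible, $\theta=\Pi(\sigma)$, and let $v,w$ be smooth of type $F$.
\begin{description}
\item[\rm(i)] If the triple is not logarithmic, the principal part of $\Phi(z;v,w)$ at $\Delta$ is $c^{-1}\la\ev v,\ev w\ra/(\Delta-z)$.
\item[\rm(ii)] If it is logarithmic, the coefficient of $(\Delta-z)^{-2}$ is $c'\la\ev v,\ev w\ra$ for a constant $c'\ne0$.
\item[\rm(iii)] If it is logarithmic, there is $m\in\N_0$ such that $\Phi(\cdot;(P^2)^mv,w)$ is entire whenever $\ev$ vanishes on $U(\g)v$ and $U(\g)w$. Moreover, $(P^2)^m$ is injective on $F\subseteq L(F,\Delta)$.
\end{description}
\end{lem}

\begin{proof}
Put $\nu=\Delta-\frac n2$. For arbitrary $f,f'\in I(F,\Delta)$, let $u=U_{n-\Delta}(\sigma)Af'$. This is a bounded Lipschitz function with $u(x)=O(|x|^{-2\Delta})$ and $u(0)=\ev[f']$, and
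\begin{equation}\label{eq:mc}
e^{\Delta t}(\Pi(a_t)[f],[f'])_\theta=\int\la f(y),u(e^{-t}y)\ra\,dy .
\end{equation}
Let $p_k$ be the Taylor term of degree $k$ of $U_\Delta(\sigma)f$ at $0$. Then
\[ f_k(y)=|y|^{2(\Delta-n)}F(R_y)p_k(\sigma y) \]
is homogeneous of degree $2\nu-n-k$. Subtract $\sum_{k\le2\nu}f_k$ from $f$ on $|y|>1$. The remainder is $O(|y|^{-n-\delta})$ for some $\delta>0$, so it contributes a constant and an exponentially small error to \eqref{eq:mc}. The contribution of $f_k$ is
\[ e^{(2\nu-k)t}\int_{e^{-t}}^\infty\rho^{2\nu-k-1}\int_{|\omega|=1}\la f_k(\omega),u(\rho\omega)\ra\,d\omega\,d\rho . \]
Hence, for some $\delta'>0$, the expression \eqref{eq:mc} equals
\begin{equation}\label{eq:exp}
\sum_{0\le k<2\nu}\alpha_ke^{(2\nu-k)t}+t\Big\la\int_{|\omega|=1}f_{2\nu}(\omega)\,d\omega,\ \ev[f']\Big\ra+\alpha+O(e^{-\delta't}).
\end{equation}
Here $\alpha_k=0$ if $f_k=0$, and the second term is present only for $2\nu\in\N_0$.

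(i) If $f$ has a type contained in $F\otimes\C^n$, then the action of $-\1\in M$ shows that $f$ is odd. So $f_k=0$ for even $k$. By \eqref{eq:exp}, a pole at $\Delta-1$ then requires that $k=2\nu-1$ is odd and positive, which happens only for logarithmic triples. On the other hand, for $f,f'\in C_c^\infty(D,F)$, formula \eqref{eq:c} shows that \eqref{eq:mc} equals
\[ c\,\big\la\textstyle\int f,\int f'\big\ra+O(e^{-t})=c^{-1}\la\ev[f],\ev[f']\ra+O(e^{-t}). \]
Thus Lemma~\ref{lem:lead} applies. These vectors determine both the order of the pole and the constant.

(ii) By \eqref{eq:exp}, the coefficient is $\la\ev'f,\ev[f']\ra$, where $\ev'f=\int_{|\omega|=1} f_{2\nu}$. Taking $p_{2\nu}(x)=|x|^{2\nu}e$ and using $\tr F(R_x)\ne0$, we see that $\ev'\ne0$. As the coefficient is hermitian, $\ev'f$ vanishes when $\ev[f]$ does. By Schur's Lemma the two maps are proportional.

(iii) Here $A$ is a differential operator. Its symbol $a(\xi)$ is hermitian, $M$-equivariant and homogeneous of degree $2\nu$. So its eigenvalues are constant multiples of $|\xi|^{2\nu}$. Choose a polynomial $\psi$ with $t^2\psi(t)=t$ for all these constants $t$. Then $|\xi|^{2\nu\deg\psi}\psi(|\xi|^{-2\nu}a(\xi))$ is a polynomial in $\xi$. Up to sign, it is the symbol of a differential operator $A'$ with
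\[ A(P^2)^m=AA'A,\qquad m=\nu(1+\deg\psi). \]
Let $v=[f]$ and $w=[f']$. Applying the hypothesis to monomials in the $Q_j$, we see that $U_{n-\Delta}(\sigma)Af$ and $u$ vanish to infinite order at $0$. So $Af$ is a Schwartz function, and $(P^2)^mv=[A'Af]$ is represented by a Schwartz function as well. For this function in place of $f$, the integral \eqref{eq:mc} decays faster than any exponential. Hence the Laplace transform is entire.

If $(P^2)^m$ is not injective on $F$, it annihilates $F$ by $M$-invariance. By analyticity, $(P^2)^m_xK_\Delta(x,y)$ then vanishes at $x=0$ for all $y\in D$, so $(P^2)^mW_\Delta=0$ outside $0$. Taking traces gives $(P^2)^m|x|^{-2\Delta}=0$, which is false for $2\Delta\ge n$.
\end{proof}

\subsection{Positive residues}

\begin{prop}\label{prop:res}
Let $\cV$ be a $(\g,M)$-module of smooth $M$-finite vectors. Suppose that all poles of $\Phi(\cdot;v,w)$, $v,w\in\cV$, are real and simple, and that the forms
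\[ \beta_\Delta(v,w)=-\operatorname*{Res}_{z=\Delta}\Phi(z;v,w) \]
on $\cV$ are positive semidefinite. Let $\cL_\Delta$ be the quotient of $\cV$ by the radical of $\beta_\Delta$. Then $\cL=\bigoplus_\Delta\cL_\Delta$ is a sum of unitary modules $L(F,\Delta)$. For each of them there is an admissible triple $(\Pi,F,\Delta)$ such that
\begin{itemize}
\item either the triple is not logarithmic and $(\pi,\theta)$ contains $(\Pi,\sgn c)$,
\item or it is logarithmic and $(\pi,\theta)$ contains both $(\Pi,+)$ and $(\Pi,-)$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1:} Let $v_\Delta$ be the class of $v$ in $\cL_\Delta$. If $X\in\g$ and $[h,X]=kX$, then $\beta_{\Delta+k}(Xv,w)=\beta_\Delta(v,X^\sharp w)$. So $Xv_\Delta=(Xv)_{\Delta+k}$ defines a $(\g,M)$-module structure on $\cL$ with a positive definite invariant form. Since the poles are simple, $h$ acts on $\cL_\Delta$ by $\Delta$.

By \eqref{eq:cas}, $\sum_jP_jQ_j$ acts by a scalar on each $M$-isotypic part of $\cL_\Delta$. This part is therefore either annihilated by all $Q_j$ or contained in $\sum_jP_j\cL_{\Delta-1}$. As $\cL_\Delta=0$ for $\Delta<0$, the module $\cL$ is a sum of unitary lowest weight modules. Fix one of them, $L=L(F,\Delta)$. Then $\chi=\chi_{F,\Delta}$.

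{\bf Step 2:} We may assume that $(\Pi,F,\Delta)$ is admissible for every constituent $\Pi$ of $\pi$ which contributes to the pole at $\Delta$ on the vectors of type $F$ in $\cV$.

For $\Delta<1$ there is no pole at $\Delta-1$, so this follows from Lemmas~\ref{lem:lead} and~\ref{lem:comb}. For $\Delta\ge1$, suppose that some $M$-type $F'$ of $L$ does not occur in a constituent $\Pi$. Replace $\cV$ by the submodule generated by its vectors of type $F'$. The new module is orthogonal to the $\Pi$-isotypic subspace. Its image in $\cL$ still contains $L$, because $L$ is irreducible. After finitely many such steps, Lemma~\ref{lem:comb} applies to all remaining constituents.

{\bf Step 3:} Decompose the contributing part into irreducible pairs $(\Pi_i,\eps_i)$, and write $v_i$ for the components of $v$. Choose $v\in\cV$ of type $F$ such that $v_\Delta$ is a non-zero vector of $F\subseteq L$. In the non-logarithmic case, Lemma~\ref{lem:pole}(i) gives
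\[ 0<\beta_\Delta(v,v)=\sum_i\eps_ic_i^{-1}\|\ev v_i\|^2 . \]
Hence $\eps_i=\sgn c_i$ for some $i$.

In the logarithmic case all $\Pi_i$ are equivalent. Suppose that all $\eps_i$ are equal. As there are no double poles, Lemma~\ref{lem:pole}(ii) gives $\ev w_i=0$ for all $i$ and all $w\in\cV$ of type $F$. The same then holds for all $w\in\cV$, since $\ev$ kills the other types. Put $v'=(P^2)^mv$. By the second part of Lemma~\ref{lem:pole}(iii),
\[ 0<\beta_{\Delta+2m}(v',v')=\beta_\Delta(v,(Q^2)^mv'). \]
The right hand side is the sum of the contributions of the $\Pi_i$. By \eqref{eq:shift}, these are, up to sign, the residues of the functions $\Phi(\cdot;v_i',v_i')$ at $\Delta+2m$. They vanish by the first part of Lemma~\ref{lem:pole}(iii), a contradiction.
\end{proof}

\section{The classification}\label{sec:4}

We now turn to arbitrary pairs. The subspace $\cE_+$ need not decompose along a direct integral. We show that the positivity of residues nevertheless passes to the fibers, unless an entire principal series is present.

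\subsection{Passing to the fibers}

Let $(\pi,\theta)$ be reflection positive with subspace $\cE_+$. Let $\cV_+$ be spanned by the vectors $\pi(\phi)u$, where $u\in\cE_+$ and $\phi\in C_c^\infty(S^0)$ is left $M$-finite. This is a $(\g,M)$-module of smooth vectors, and it is dense in $\cE_+$. For $v\in\cV_+$, the function $(\pi(a_t)v,v)_\theta$ is bounded, continuous and positive definite on the semigroup $[0,\infty[$. So it is the Laplace transform of a finite positive measure $\rho_{v,v}$ on $[0,\infty[$. By polarization,
\begin{equation}\label{eq:stieltjes}
\Phi(z;v,w)=\int_{[0,\infty[}\frac{d\rho_{v,w}(\Delta)}{\Delta-z}\quad\text{for }\re z<0,\ v,w\in\cV_+ .
\end{equation}

Decompose $(\pi,\theta)=\int_X^\oplus(\pi_\chi,\theta_\chi)\,d\mathsf m(\chi)$ over the set $X\subseteq\R^{r+1}$ of infinitesimal characters of irreducible unitary representations. Let $\cV$ be the $(\g,M)$-module generated by one vector $v_0\in\cV_+$ with $(v_0,v_0)_\theta>0$. It has countable dimension, and $(\pi(\phi)u)_\chi=\pi_\chi(\phi)u_\chi$. Hence, for almost all $\chi$, the map $v\mapsto v_\chi$ is a homomorphism onto a $(\g,M)$-module $\cV_\chi$ of smooth vectors.

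\begin{prop}\label{prop:fiber}
Suppose that $\pi$ contains none of the representations $\int^\oplus_{\R_+}\pi_{F,\lambda}\,d\lambda$. Then, for all $\chi$ in a set of positive measure, $\cV_\chi$ satisfies the hypotheses of Proposition~\ref{prop:res} with $\cL\ne0$.
\end{prop}

\begin{proof}
Let $X_1$ be the set of characters of type (U1), with parameter $\lambda(\chi)>0$, and put $X_2=X\setminus X_1$. For $v,w\in\cV$ of type $F$, put
\[ \Phi_\chi(z)=\Phi(z;v_\chi,w_\chi),\qquad \Psi_j(z)=\int_{X_j}\Phi_\chi(z)\,d\mathsf m(\chi). \]
By Lemma~\ref{lem:mero}(i) and \eqref{eq:inf}, the poles of $\Phi_\chi$ lie in $\frac n2\pm i\lambda(\chi)+\N_0$ for $\chi\in X_1$, and in $[0,\infty[$ for $\chi\in X_2$. The function $\|v_\chi\|_d\|w_\chi\|_d$ is integrable. So Lemma~\ref{lem:mero}(ii) shows that $\Psi_j$ is holomorphic on every open set which contains no pole of almost any $\Phi_\chi$, $\chi\in X_j$. In particular,
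\[ \Theta(z)=\int\frac{d\rho_{v,w}(\Delta)}{\Delta-z}-\Psi_2(z) \]
is holomorphic for $\im z>0$. By \eqref{eq:stieltjes}, it agrees with $\Psi_1$ on the part where $\re z<\frac n2$.

{\bf Step 1: The first poles.} For $\chi\in X_1$, the only possible pole of $\Phi_\chi$ with $\im z>0$ and $\re z<\frac n2+1$ is $\frac n2+i\lambda(\chi)$. It is simple by \eqref{eq:rec}. Let $\kappa(\chi)$ be the residue. We claim that $\kappa=0$ almost everywhere.

By Lemma~\ref{lem:lead}, only constituents equivalent to $\pi_{F,\lambda(\chi)}$ contribute to $\kappa(\chi)$. By Lemma~\ref{lem:mero}(ii), $\kappa$ is integrable over every set on which $\lambda(\chi)$ stays in a compact interval $J\subseteq\R_+$. Hence $\lambda$ maps $\kappa\mathsf m$ to a complex Radon measure $\eta$ on $\R_+$. Since $\lambda$ is injective on $\{\kappa\ne0\}$, it suffices to show that $\eta=0$. By our hypothesis there is a set $E\subseteq\R_+$ of positive Lebesgue measure such that $\{\pi_{F,\lambda}:\lambda\in E\}$ is a null set for the spectral measure of $\pi$. Thus $|\eta|(E)=0$.

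By Lemma~\ref{lem:mero}(ii) and the maximum principle,
\[ \Psi_1(z)-\int_J\frac{d\eta(\lambda')}{z-\frac n2-i\lambda'} \]
extends holomorphically across $\frac n2+iJ^0$, where $J^0$ is the interior of $J$. Consider $\Psi_1-\Theta$ on the half strip $\frac n2<\re z<\frac n2+1$, $\im z>0$. Comparing the points $\frac n2\pm\delta+i\lambda$, we get
\[ (\Psi_1-\Theta)(\tfrac n2+\delta+i\lambda)=\int_J\frac{2\delta\,d\eta(\lambda')}{\delta^2+(\lambda-\lambda')^2}+o(1) \]
as $\delta\downarrow0$, locally uniformly for $\lambda\in J^0$. By Fatou's Theorem on Poisson integrals, $\Psi_1-\Theta$ has non-tangential limit $0$ at almost every point of $\frac n2+iE$. By the Luzin--Privalov Theorem, a holomorphic function with this property vanishes identically (see \cite{Ko98} for both results). The Poisson integrals above therefore tend to $0$ locally uniformly, and $\eta=0$.

{\bf Step 2: $\Psi_1$ is entire.} Step~1 applies to all types, and exchanging $v$ and $w$ treats the poles $\frac n2-i\lambda(\chi)$. Since $\cV$ has countable dimension, for almost all $\chi\in X_1$ no two vectors in $\cV_\chi$ produce a pole with real part $\frac n2$. By Lemma~\ref{lem:mero}(i) they produce no pole at all. Hence $\Psi_1$ is entire.

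{\bf Step 3: Positivity.} For $\chi\in X_2$, $v\in\cV$ and $\psi\in C_c^\infty(\R)$ put
\[ \beta_\chi^v(\psi)=\lim_{\delta\downarrow0}\frac1{2\pi i}\int\psi(t)\big(\Phi(t+i\delta;v_\chi,v_\chi)-\Phi(t-i\delta;v_\chi,v_\chi)\big)\,dt . \]
This is a real distribution supported in the poles. A pole of order $k$ at $\Delta$ contributes derivatives of $\delta_\Delta$ of exact order $k-1$, and $b/(\Delta-z)$ contributes $b\,\delta_\Delta$. Lemma~\ref{lem:mero}(ii) bounds the Laplace transform locally by $c_0|\im z|^{-d}\|v_\chi\|_d^2$. By the standard estimate for boundary values \cite[Thm.~3.1.11]{Ho90}, the expression under the limit is bounded by a multiple of $\|v_\chi\|_d^2$, uniformly in $\delta\le1$ and $\chi$. Dominated convergence, Step~2 and \eqref{eq:stieltjes} now give
\begin{equation}\label{eq:jump}
\int_{X_2}\beta_\chi^v(\psi)\,d\mathsf m(\chi)=\int\psi\,d\rho_{v,v}.
\end{equation}

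Let $\psi\ge0$. Replacing $v$ by $\zeta v$, $\zeta\in\cZ$, we obtain
\[ \int_{X_2}\chi(\zeta)^2\,\beta_\chi^v(\psi)\,d\mathsf m(\chi)\ge0 . \]
By Lemma~\ref{lem:mero}(i), the $\chi$ with $\beta^v_\chi(\psi)\ne0$ lie in a compact subset of $\R^{r+1}$. The functions $\chi\mapsto\chi(\zeta)$ are all the real polynomials. So the Weierstra\ss{} Theorem implies that $\beta_\chi^v(\psi)\ge0$ almost everywhere.

Using countably many $v$ and $\psi$, we conclude that, for almost all $\chi\in X_2$, every $\beta_\chi^v$ is a positive measure. This means that the poles are simple and the forms $\beta_\Delta$ on $\cV_\chi$ are positive semidefinite. As $\rho_{v_0,v_0}\ne0$, formula \eqref{eq:jump} shows that some $\beta_\Delta$ is non-zero for all $\chi$ in a set of positive measure.
\end{proof}

\subsection{Reflection positive representations}

Let $\cR$ be the set of the pairs $(\Pi,\sgn c)$ obtained from the admissible triples which are not logarithmic. It is listed in Theorem~\ref{thm:irr} below.

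\begin{thm}\label{thm:main}
Let $n\ge1$. A pair $(\pi,\theta)$ is reflection positive for $(G,\tau,S)$ if and only if at least one of the following conditions holds.
\begin{description}
\item[\rm(a)] The spectral measure of $(\pi,\theta)$ does not vanish on $\cR$.
\item[\rm(b)] $(\pi,\theta)$ contains $(\Pi,+)\oplus(\Pi,-)$, where, up to twisting, $\Pi=\pi_s$ with $0<s\le n$ and $n-s\in2\N_0$, or $n$ is even and $\Pi=\Pi_{(\ell^q)}$ with $\ell\ge1$ and $1\le q\le\frac n2$.
\item[\rm(c)] $\pi$ contains $\int^\oplus_{\R_+}\pi_{F,\lambda}\,d\lambda$ for some irreducible representation $F$ of $M$.
\end{description}
\end{thm}

\begin{proof}
The set $\cR$ consists of countably many points and finitely many intervals in the families (T1), (T2) and their twists. If (a) holds, the pair contains an element of $\cR$, or a non-zero direct integral over one of these intervals. Proposition~\ref{prop:suff} applies; in the second case we take the direct integral of the closures of $[C_c^\infty(D,F)]$. The representations in (b) are those of the logarithmic triples, so Proposition~\ref{prop:suff} covers (b) as well. If (c) holds, the pair contains one of the pairs in Proposition~\ref{prop:full}.

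Conversely, let the pair be reflection positive and suppose that (c) fails. By Propositions~\ref{prop:fiber} and~\ref{prop:res}, for all $\chi$ in a set of positive measure the fiber contains an element of $\cR$ or a sum as in (b). If the first alternative occurs with positive measure, then (a) holds. Otherwise the second one occurs at an atom of $\mathsf m$, because there are only countably many logarithmic triples. Then (b) holds.
\end{proof}

\begin{thm}\label{thm:irr}
An irreducible pair $(\Pi,\eps)$ is reflection positive if and only if it, or its twist, appears in the following table. Here $0<s<n$ and $\nu=\frac{n-s}2$, while $\ell\ge1$ and $1\le q\le\frac{n+1}2$.
\[
\begin{array}{l|l|l|l}
\Pi&\text{condition}&\eps&L\\ \hline
\Pi_0&&+&L(\1,0)\\
\pi_s&\nu\le1&+&L(\1,\frac n2-\nu)\\
\pi_s&\nu\notin\N&(-1)^{\lceil\nu\rceil}&L(\1,\frac n2+\nu)\\
\Pi_{(\ell^q)}&n\text{ odd}&(-1)^{\frac{n+1}2+\ell-q}&L(F_{(\ell^{q-1})},n+\ell-q)\\
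\Pi_{(1^{n/2})}&n\text{ even}&+&L(\Lambda^{n/2},\frac n2)
\end{array}
\]
For the pairs in the table and every $S$-invariant subspace $\cE_+$ on which $(\cdot,\cdot)_\theta$ is positive semidefinite and non-zero, $\hat\cE$ is the completion of the irreducible module $L$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:c}, the table and its twists make up $\cR$. So the first assertion follows from Theorem~\ref{thm:main}.

Let $\cE_+$ be given. The left hand side of \eqref{eq:stieltjes} is meromorphic, so $\rho_{v,v}=\sum_\Delta\beta_\Delta(v,v)\delta_\Delta$, and Proposition~\ref{prop:res} applies to $\cV_+$. The map $v\mapsto(v_\Delta)_\Delta$ is a $\g$-equivariant isometry from $(\cV_+,(\cdot,\cdot)_\theta)$ into the completion of $\cL$. Its range is invariant under the operators $e^{-th}$, $t\ge0$, and hence dense.

Every summand $L(F,\Delta)$ of $\cL$ comes from a non-logarithmic admissible triple $(\Pi,F,\Delta)$ with $\sgn c=\eps$. There is only one such triple. Indeed, $\Pi$ belongs to two non-logarithmic triples only if it is $\pi_s$ with $\nu<1$, or $\Pi_{(\ell^q)}$ with $2q=n+1$, and in both cases the two signs are opposite. By Lemma~\ref{lem:pole}(i), $F$ occurs at most once in $\cL_\Delta$. Therefore $\cL=L(F,\Delta)$.
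\end{proof}

\begin{cor}\label{cor:cs}
Let $0<s<n$ and $\nu=\frac{n-s}2$.
\begin{description}
\item[\rm(i)] $(\pi_s,+)$ is reflection positive if and only if $\nu\in\,]0,2[\ \cup\ ]3,4[\ \cup\ ]5,6[\ \cup\cdots$.
\item[\rm(ii)] $(\pi_s,-)$ is reflection positive if and only if $\nu\in\,]0,1[\ \cup\ ]2,3[\ \cup\ ]4,5[\ \cup\cdots$.
\item[\rm(iii)] $(\pi_s,+)\oplus(\pi_s,-)$ is reflection positive for all $s$.
\item[\rm(iv)] No direct integral of complementary series representations with $\dim F>1$ is reflection positive, for any $\theta$.
\end{description}
\end{cor}

\begin{rem}
The result \cite[Thm.~6.7]{NO14} corresponds to the first two rows of the table, with the trivial representation as the case $s=0$. It is formulated in terms of a $\theta$-fixed cyclic distribution vector, and the new ranges admit the same formulation. Realize $\pi_s$ on $I(\1,n-\frac s2)$ and let $|x|=1$. The point measure $\delta_x$ is fixed by $\pi_s(\sigma)$. Its normal derivative, taken in the spherical picture, is fixed by $-\pi_s(\sigma)$. Both are cyclic by irreducibility, and $C_c^\infty(S^0)$ maps both into $[C_c^\infty(D)]$. So the first serves for $\nu>1$ in Corollary~\ref{cor:cs}(i), and the second for (ii).
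\end{rem}

\appendix
\section{Comparison of infinitesimal characters}\label{app}

Here we prove the lemma used in Proposition~\ref{prop:res}. We use that an $\OO_{n+1}(\R)$-type $\kappa$ contains the $M$-type $\mu$ exactly if $\kappa_1\ge\mu_1\ge\kappa_2\ge\mu_2\ge\cdots$.

\begin{lem}\label{lem:comb}
Let $L(F,\Delta)$ be unitary and let $\Pi$ be an irreducible unitary representation of $G$. Then $(\Pi,F,\Delta)$ is admissible in each of the following cases.
\begin{description}
\item[\rm(i)] $\Delta<1$, and $\Pi^\infty$ is a quotient of $I(F,\Delta)$.
\item[\rm(ii)] $\Delta\ge1$, and $\Pi$ has infinitesimal character $\chi_{F,\Delta}$ and contains all $M$-types of $L(F,\Delta)$.
\end{description}
\end{lem}

\begin{proof}
Let $\mu$ be the shape of $F$. If $\mu\ne0$, then Theorem~\ref{thm:bounds} gives
\begin{equation}\label{eq:low}
\Delta\ge n-\hgt\mu\ge\tfrac n2\ge1,
\end{equation}
where the first inequality is strict unless $\mu$ is a single column. In case (i) we thus have $\mu=0$, and Theorem~\ref{thm:dual} leads to (T0), (T1) or (T2).

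In case (ii), $\Pi$ is not of type (U1), because the entries \eqref{eq:inf} are real. After twisting both $\Pi$ and $F$, we may assume that $\Pi$ is as in (U2) or (U3).

Let $\Pi$ be the completion of $I(F_{\mu'},\frac n2+\nu)$. Either $\nu\notin\frac n2+\Z$, or $\nu$ equals one of the entries $\mu_i'+\frac n2-i$. The entries $\mu_i+\frac n2-i$ are distinct and lie in $\frac n2+\Z$. Hence $\mu=\mu'$ and $|\Delta-\frac n2|=\nu$. So $\Delta<n-\hgt\mu$, and $\mu=0$ by \eqref{eq:low}. As $1\le\Delta<n$, we have $n\ge2$. The $M$-types of $\Pi$ have at most one row, so $F\ne\det$. This gives (T1) or (T2).

Now let $\Pi=\Pi_\gamma$ and $q=\hgt\gamma$. Then $|\Delta-\frac n2|$ is one entry of its infinitesimal character, and the other entries determine $\mu$. The $M$-types of $\Pi_\gamma$ have at most $q$ rows, and their shapes $\mu'$ satisfy $\mu_i'\ge\gamma_{i+1}$ for $i<q$.

{\bf Case 1:} $|\Delta-\frac n2|=\gamma_j+\frac n2-j$ with $j\le q$. Then
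\[ \mu=(\gamma_1,\dots,\gamma_{j-1},\gamma_{j+1}-1,\dots,\gamma_q-1). \]
Since $F$ occurs in $\Pi_\gamma$, we must have $j=q$. If $\Delta=q-\gamma_q$, then $1\le\Delta<\frac n2$ and $q\ge2$, which contradicts \eqref{eq:low}. So $\Delta=\gamma_q+n-q$. For $q\ge2$, Theorem~\ref{thm:bounds} gives $\gamma_q-q\ge\gamma_1-p-1\ge\gamma_1-q$, so $\gamma$ is a rectangle. The type $F_\mu\otimes\det$ has $n-q+1$ rows. It can therefore occur only if $2q=n+1$, and then $\Pi_\gamma\cong\Pi_\gamma\otimes\det$. We arrive at (T3) or its twist.

{\bf Case 2:} $|\Delta-\frac n2|=\frac n2-j$ with $q\le j\le r$. Then $\mu=(\gamma_1,\dots,\gamma_q,1^{j-q})$ has $j$ rows, and $\Delta\in\{j,n-j\}$. By \eqref{eq:low} and $\Delta\ge1$, we get $\mu=(1^j)$ and $\Delta=n-j$. So $F$ is $\Lambda^j$ or $\Lambda^{n-j}$.

Suppose that $j<\frac n2$. Then $\Lambda^{n-j}$ has more than $q$ rows, so $F=\Lambda^j$. By \eqref{eq:cas}, $\sum_kP_kQ_k$ acts by $2(n-2j)\ne0$ on the component $\Lambda^{j+1}$ of $\C^n\otimes F\subseteq\C[P]\otimes F$. Hence this component does not lie in the radical, and it occurs in $L(F,\Delta)$. But it has more than $q$ rows, a contradiction. Thus $j=\frac n2$. Since $\Lambda^{n/2}$ occurs in $\Pi_\gamma$, we also have $q=\frac n2$, and this is (T4).
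\end{proof}

\begin{thebibliography}{DMPPT77}

\bibitem[ABF24]{ABF24} Arends, C., F. Bang-Jensen, and J. Frahm, {\it Explicit Hilbert spaces for the unitary dual of rank one orthogonal groups and applications}, arXiv:2406.11349

\bibitem[CM82]{CM82} Casselman, W., and D. Mili\v{c}i\'c, {\it Asymptotic behavior of matrix coefficients of admissible representations}, Duke Math. J. {\bf 49} (1982), 869--930

\bibitem[DMPPT77]{DMPPT77} Dobrev, V. K., G. Mack, V. B. Petkova, S. G. Petrova, and I. T. Todorov, ``Harmonic Analysis on the $n$-Dimensional Lorentz Group and Its Application to Conformal Quantum Field Theory,'' Lecture Notes in Physics {\bf 63}, Springer, 1977

\bibitem[EHW83]{EHW83} Enright, T., R. Howe, and N. Wallach, {\it A classification of unitary highest weight modules}, in ``Representation Theory of Reductive Groups,'' Progr. Math. {\bf 40}, Birkh\"auser, 1983, 97--143

\bibitem[FL10]{FL10} Frank, R. L., and E. H. Lieb, {\it Inversion positivity and the sharp Hardy--Littlewood--Sobolev inequality}, Calc. Var. Partial Differential Equations {\bf 39} (2010), 85--99

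\bibitem[Hi62]{Hi62} Hirai, T., {\it On irreducible representations of the Lorentz group of $n$-th order}, Proc. Japan Acad. {\bf 38} (1962), 258--262

\bibitem[H\"o90]{Ho90} H\"ormander, L., ``The Analysis of Linear Partial Differential Operators I,'' 2nd ed., Springer, 1990

\bibitem[JR07]{JR07} Jaffe, A., and G. Ritter, {\it Quantum field theory on curved backgrounds. II. Spacetime symmetries}, arXiv:0704.0052

\bibitem[Ja83]{Ja83} Jakobsen, H. P., {\it Hermitian symmetric spaces and their unitary highest weight modules}, J. Funct. Anal. {\bf 52} (1983), 385--412

\bibitem[JO98]{JO98} Jorgensen, P. E. T., and G. \'Olafsson, {\it Unitary representations of Lie groups with reflection symmetry}, J. Funct. Anal. {\bf 158} (1998), 26--88

\bibitem[KS71]{KS71} Knapp, A. W., and E. M. Stein, {\it Intertwining operators for semisimple groups}, Ann. of Math. {\bf 93} (1971), 489--578

\bibitem[KoS18]{KoS18} Kobayashi, T., and B. Speh, ``Symmetry Breaking for Representations of Rank One Orthogonal Groups II,'' Lecture Notes in Math. {\bf 2234}, Springer, 2018

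\bibitem[Ko98]{Ko98} Koosis, P., ``Introduction to $H_p$ Spaces,'' 2nd ed., Cambridge Univ. Press, 1998

\bibitem[LM75]{LM75} L\"uscher, M., and G. Mack, {\it Global conformal invariance in quantum field theory}, Comm. Math. Phys. {\bf 41} (1975), 203--234

\bibitem[M\'O\O17]{MOO17} M\"ollers, J., G. \'Olafsson, and B. \O rsted, {\it The Berezin form on symmetric $R$-spaces and reflection positivity}, arXiv:1705.00874

\bibitem[N\'O14]{NO14} Neeb, K.-H., and G. \'Olafsson, {\it Reflection positivity and conformal symmetry}, J. Funct. Anal. {\bf 266} (2014), 2174--2224; arXiv:1206.2039

\bibitem[N\'O18]{NO18} ---, ``Reflection Positivity. A Representation Theoretic Perspective,'' Springer, 2018; arXiv:1802.09037

\bibitem[OS73]{OS73} Osterwalder, K., and R. Schrader, {\it Axioms for Euclidean Green's functions}, Comm. Math. Phys. {\bf 31} (1973), 83--112

\bibitem[Sch86]{Sch86} Schrader, R., {\it Reflection positivity for the complementary series of $\mathrm{SL}(2n,\C)$}, Publ. Res. Inst. Math. Sci. {\bf 22} (1986), 119--141

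\bibitem[SW71]{SW71} Stein, E. M., and G. Weiss, ``Introduction to Fourier Analysis on Euclidean Spaces,'' Princeton Univ. Press, 1971

\bibitem[Su26]{Su26} Suzuki, Y., {\it Hilbert space relation from dS to AdS through reflection positivity}, arXiv:2608.19948

\bibitem[Th74]{Th74} Thieleker, E., {\it The unitary representations of the generalized Lorentz groups}, Trans. Amer. Math. Soc. {\bf 199} (1974), 327--367

\bibitem[Wa92]{Wa92} Wallach, N. R., ``Real Reductive Groups II,'' Academic Press, 1992

\bibitem[We52]{We52} Wermer, J., {\it On invariant subspaces of normal operators}, Proc. Amer. Math. Soc. {\bf 3} (1952), 270--277

\end{thebibliography}
\end{document}
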